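\documentclass[12pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\nint}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\textbf{Failure of uniqueness in law for scalar L\'evy-driven equations with nondegenerate H\"older coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<\gamma<1$. We construct a symmetric real L\'evy process $Z$ with smooth transition densities and a function $\sigma\in C^\gamma(\R)$, $1\leq\sigma\leq2$, for which
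$$
dX_t=\sigma(X_{t-})\,dZ_t,\qquad X_0=0,
$$
has two solutions with different laws. So, for general L\'evy noise, It\^o's Lipschitz condition cannot be relaxed to any H\"older condition, even in one dimension and with a coefficient bounded away from zero. We also show that any L\'evy process without Gaussian part becomes ill-posed noise after an independent symmetric jump process is added: for a suitable continuous $\sigma$, a continuum of mutually singular solutions starts from every point. If the original process is symmetric $\alpha$-stable, this $\sigma$ can have any H\"older exponent below $(2-\alpha)/8$.
\end{abstract}

\section{Introduction}
Let $Z$ be a real L\'evy process with characteristic exponent $\psi$, that is, $\E e^{i\xi Z_t}=e^{-t\psi(\xi)}$. We study the equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\sigma(X_{s-})\,dZ_s,\qquad t\geq0,
\end{equation}
under the standing assumption
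\begin{equation}\label{ell}
\sigma\in C(\R),\qquad 1\leq\sigma\leq2.
\end{equation}
A solution always means a weak solution: an adapted c\`adl\`ag process $X$ on some filtered probability space, together with a L\'evy process $Z$ of exponent $\psi$ relative to that filtration, such that \eqref{sde} holds. Solutions exist under \eqref{ell}. Uniqueness in law holds if all solutions $X$ have the same distribution on the Skorokhod space $\mathbb D=D([0,\infty),\R)$.

If $\sigma$ is Lipschitz, It\^o's method gives uniqueness for every $Z$. For Brownian noise, nondegeneracy makes this regularity unnecessary. Stroock and Varadhan \cite{SV} proved uniqueness in law for continuous elliptic coefficients in every dimension, and on the line measurability is enough, by Engelbert and Schmidt \cite{ES}. Komatsu \cite{Kom} and Stroock \cite{Str} allowed jumps in addition to a nondegenerate Gaussian part. For stable noise on the line, the Engelbert--Schmidt theory was carried over by Zanzotto \cite{Zan} and by Baguley, D\"oring, and Kyprianou \cite{BDK}. In particular, \eqref{ell} implies uniqueness in law when $Z$ is symmetric $\alpha$-stable, $0<\alpha\leq2$. See also Bass and Chen \cite{BC} for systems with continuous coefficients.

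Beyond the stable case, Kulczycki, Kulik, and Ryznar \cite{KKR} considered symmetric pure jump processes with the weak scaling property
\begin{equation}\label{wsc}
cs^\alpha\psi(\xi)\leq\psi(s\xi)\leq Cs^\beta\psi(\xi),\qquad s\geq1,\ |\xi|\geq1,
\end{equation}
where $0<\alpha\leq\beta\leq2$. Their Theorem~2.1 shows that, if $\sigma$ satisfies \eqref{ell} and is H\"older continuous with any positive exponent, then \eqref{sde} has a unique solution in law, and this solution has a transition density. The L\'evy measure may be purely atomic. Earlier results on densities for H\"older coefficients are due to Fournier and Printems \cite{FP} and to Debussche and Fournier \cite{DF}.

These theorems all use a Gaussian part or some form of scaling. They leave the question whether a nondegenerate H\"older coefficient gives uniqueness in law for an arbitrary L\'evy process, or at least for one that is active enough to have smooth densities. To our knowledge this question has remained open, also on the line. The known counterexamples concern other problems. Tanaka, Tsuchiya, and Watanabe \cite{TTW} used an irregular drift. Barlow \cite{Bar} and Bass, Burdzy, and Chen \cite{BBC} disproved pathwise uniqueness for equations whose solutions are unique in law. Nadirashvili's diffusion \cite{Nad} has discontinuous coefficients and lives in dimension at least three. Closest to the present work, Kallsen and Kr\"uhner \cite{KK} found smooth symbols on the line whose martingale problems are ill-posed. Their symbols are not of the form $\psi(\sigma(x)\xi)$ with $\sigma$ as in \eqref{ell}.

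We answer the question in the negative, by two constructions. In both, the noise is $Z=Z^0+J$, where $Z^0$ is a prescribed L\'evy process with exponent $\psi_0$, and $J$ is an independent symmetric pure jump L\'evy process with exponent $\psi_J$. We will refer to the growth condition
\begin{equation}\label{growth}
|\psi_0(\xi)|\leq C(1+|\xi|^\alpha),\qquad \xi\in\R.
\end{equation}
Write $\nint t=\operatorname{dist}(t,\Z)$.

\begin{theorem}\label{thm1}
Suppose that $Z^0$ has no Gaussian part. There exist $J$, a periodic function $\sigma$ satisfying \eqref{ell}, and integers $N_k\uparrow\infty$ with the following property. For every $x_0\in\R$ and every $\theta\in[0,1)$, equation \eqref{sde} with $Z=Z^0+J$ has a solution such that, almost surely,
\begin{equation}\label{lock}
\lim_{k\to\infty}\nint{N_kX_t-\theta}=0\quad\text{for a.e. }t>0.
\end{equation}
The laws of these solutions are mutually singular on every interval $[0,T]$, and for each of them the law of $X_t$ is singular for a.e.\ $t$. The L\'evy measure of $J$ has a density that is smooth on $\R\setminus\{0\}$.

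If in addition \eqref{growth} holds, $0<\alpha<\beta<2$, and
\begin{equation}\label{range}
0<\gamma<\frac{\alpha(\beta-\alpha)(2-\beta)}{\beta^2(2-\alpha)},
\end{equation}
then one can take $\sigma\in C^\gamma(\R)$ and $\psi_J(\xi)\leq C|\xi|^\beta$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $0<\gamma<1$ there exist $\alpha>0$, a process $J$, and a periodic function $\sigma\in C^\gamma(\R)$ satisfying \eqref{ell}, with the following property. Whenever $Z^0$ satisfies \eqref{growth}, equation \eqref{sde} with $Z=Z^0+J$ and $x_0=0$ has two solutions with different laws.
\end{theorem}

Take $Z^0$ to be symmetric $\alpha$-stable. Then $Z$ is symmetric and $Z_t$ has a smooth density for all $t>0$. Both theorems say that the uniqueness enjoyed by stable noise can be destroyed by adding more noise. Theorem~\ref{thm2} shows that the Lipschitz condition is optimal on the H\"older scale. In Theorem~\ref{thm1} we get
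$$
|\xi|^\alpha\leq\psi(\xi)\leq C|\xi|^\beta,\qquad|\xi|\geq1,
$$
so in the theorem of \cite{KKR} the hypothesis \eqref{wsc} cannot be replaced by these two bounds, however close $\beta$ is to $\alpha$. The right side of \eqref{range} equals $(2-\alpha)/8$ at $\beta=4\alpha/(2+\alpha)$. We do not claim that \eqref{range} is optimal, and we do not determine the best H\"older exponent for a given $\alpha$. For continuous coefficients, however, the answer is complete.

\begin{corollary}\label{cor}
A real L\'evy process $Z^0$ has a nonzero Gaussian part if and only if uniqueness in law holds for \eqref{sde} with $Z=Z^0+J$, for every independent L\'evy process $J$, every $\sigma$ satisfying \eqref{ell}, and every $x_0$.
\end{corollary}

The idea behind Theorem~\ref{thm1} is as follows. The jumps of $J$ have sizes close to a lacunary sequence $a_k=1/(\eps_kN_k)$. A jump of size $a_k$ moves the phase $N_kX$ modulo $1$ by $\pm\sigma(X)/\eps_k$, so it sees only the digits of $\sigma(X)$ near the scale $\eps_k$. These digits can be prescribed separately for each $k$. We choose them so that, with probability $1/2$, the jump replaces the phase $N_kX$ by the next phase $N_{k+1}X$. Every phase then copies its successor, and the equation does not determine their common value $\theta$. In Theorem~\ref{thm2} the jump sizes are powers of two, which lets a single jump pass a signal between two scales much finer than its own size.

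Nonuniqueness caused by a value handed down from arbitrarily remote scales is the mechanism of the example of Bramson and Kalikow \cite{BK} for chains with infinite memory. The device of giving each frequency of a lacunary sequence its own part of the jump kernel, so that fast oscillations of the coefficients act on a slower mode, is used by Liu \cite{Liu} to disprove interior $L^p$ estimates for nonlocal operators. There the kernel is a free function of two variables. Here the whole jump kernel at $x$ is determined by the one number $\sigma(x)$.

Section~2 contains the construction of $J$ and $\sigma$ for Theorem~\ref{thm1}. Approximate solutions are introduced and estimated in Section~3, and Theorem~\ref{thm1} and Corollary~\ref{cor} are proved in Section~4. Section~5 is devoted to Theorem~\ref{thm2}. Filtrations satisfy the usual conditions, $\equiv$ denotes congruence modulo $1$, and the value of $C$ may differ between occurrences. For a L\'evy exponent $\psi$ we put $\psi^*(N)=\sup_{|\xi|\leq N}|\psi(\xi)|$. Since $|\psi|^{1/2}$ is subadditive,
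\begin{equation}\label{subadd}
\psi^*(sN)\leq(1+s)^2\psi^*(N),\qquad s,N>0.
\end{equation}
Also, $\psi^*(N)=o(N^2)$ as $N\to\infty$ if there is no Gaussian part; see \cite{Sato}.

\section{Construction of \texorpdfstring{$J$ and $\sigma$}{J and sigma}}

\noindent\textbf{Step 1: The scales.}
We need positive integers $N_1<N_2<\cdots$ and positive numbers $\eps_k,\lambda_k,\rho_k$. With
$$
M_k=N_{k+1}-N_k,\qquad a_k=\frac1{\eps_kN_k},
$$
they must satisfy, for all $k\geq1$,
\begin{gather}
\eps_1\leq\tfrac18,\qquad \rho_k\leq\tfrac12,\qquad \eps_{k+1}\leq\rho_k\eps_k,\qquad\sum_{l\geq1}4^l\rho_l^{1/7}<\infty,\label{c1}\\
\eps_kM_k\leq\eps_{k+1}M_{k+1},\label{c2}\\
1+\psi_0^*(N_k)+\sum_{l<k}\lambda_l\leq\rho_k\lambda_k,\label{c3}\\
N_k^2\sum_{l>k}\lambda_la_l^2\leq\rho_k\lambda_k.\label{c4}
\end{gather}
The number $\lambda_k$ will be the rate of the jumps of size $a_k$. By the last two conditions, these jumps act on the phase $N_kX$ much faster than the rest of the noise does.

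\begin{lemma}\label{scales}
If $Z^0$ has no Gaussian part, such sequences exist. Under \eqref{growth} and \eqref{range} they can be chosen so that, moreover, $N_{k+1}\geq2N_k$, $a_{k+1}\leq a_k/2$, and
\begin{equation}\label{c5}
\lambda_k=a_k^{-\beta},\qquad\eps_kN_{k+1}^\gamma\leq2.
\end{equation}
\end{lemma}

\begin{proof}
For the first statement let $\rho_k=10^{-7k}$, $\eps_1=1/8$, and $\eps_{k+1}=\rho_k\eps_k$. This gives \eqref{c1}. We take $N_1=1$, choose the other $N_k$ in turn, and define $\lambda_k$ by equality in \eqref{c3}. With the earlier terms fixed,
$$
\lambda_ka_k^2=\frac{1+\psi_0^*(N_k)+\sum_{l<k}\lambda_l}{\rho_k\eps_k^2N_k^2}\longrightarrow0\qquad\text{as }N_k\to\infty.
$$
We can therefore pick $N_k>N_{k-1}$ so large that $N_j^2\lambda_ka_k^2\leq2^{j-k}\rho_j\lambda_j$ for all $j<k$, and that $\eps_{k-1}M_{k-1}\geq\eps_{k-2}M_{k-2}$ if $k\geq3$. Then \eqref{c2} and \eqref{c4} hold.

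For the second statement, \eqref{range} allows us to fix $\alpha'\in(\alpha,\beta)$ and $\tau$ with
$$
\tau>\frac{\beta(2-\alpha')}{\alpha'(2-\beta)}>1,\qquad\gamma\tau\leq1-\frac{\alpha'}\beta.
$$
Let $N_1$ be large, and put
$$
N_{k+1}=\lceil N_k^\tau\rceil,\qquad\lambda_k=N_k^{\alpha'},\qquad\eps_k=N_k^{\alpha'/\beta-1}.
$$
Then $a_k=N_k^{-\alpha'/\beta}$, and \eqref{c5} holds. The four ratios
$$
\frac{\eps_{k+1}}{\eps_k},\qquad\frac{1+\psi_0^*(N_k)}{\lambda_k},\qquad\frac1{\lambda_k}\sum_{l<k}\lambda_l,\qquad\frac{N_k^2}{\lambda_k}\sum_{l>k}\lambda_la_l^2
$$
are bounded by a constant, independent of $k$ and of large $N_1$, times $N_k$ raised to the respective powers
$$
-(\tau-1)\Bigl(1-\frac{\alpha'}\beta\Bigr),\qquad\alpha-\alpha',\qquad-\alpha'\Bigl(1-\frac1\tau\Bigr),\qquad2-\alpha'-\frac{\tau\alpha'(2-\beta)}\beta.
$$
All four are negative. Hence \eqref{c1}, \eqref{c3}, and \eqref{c4} hold with $\rho_k=N_k^{-c}$ for a small $c>0$, once $N_1$ is large. Finally, $\eps_kM_k$ is within a factor $2$ of the positive power $N_k^{\tau-1+\alpha'/\beta}$. So \eqref{c2} and the two remaining inequalities hold for large $N_1$.
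\end{proof}

\medskip
\noindent\textbf{Step 2: The process $J$.}
Let $\nu_k$ be a symmetric measure of total mass $\lambda_k$, with a smooth density supported in
\begin{equation}\label{supp}
\bigl\{y:\ \bigl||y|-a_k\bigr|\leq\rho_k\eps_ka_k\bigr\}\subset\{a_k/2\leq|y|\leq2a_k\}.
\end{equation}
By \eqref{c3} and \eqref{c4}, $\lambda_k\geq1$ and $\sum_k\lambda_ka_k^2<\infty$. Thus $a_k\to0$, and $\sum_k\nu_k$ is a L\'evy measure with a smooth density away from the origin. Let $J$ be the L\'evy process with exponent
$$
\psi_J(\xi)=\sum_{k\geq1}\int_\R(1-\cos\xi y)\,\nu_k(dy).
$$
In the second case of Lemma~\ref{scales}, summing two geometric series gives
\begin{equation}\label{psiJ}
\psi_J(\xi)\leq2\sum_{k\geq1}a_k^{-\beta}\min\{1,a_k^2\xi^2\}\leq C|\xi|^\beta.
\end{equation}

\medskip
\noindent\textbf{Step 3: The coefficient $\sigma$.}
We would like $\sigma(x)/\eps_k$ to be nearly congruent to $M_kx$ for every $k$. No bounded continuous function can do this. But the jumps are symmetric, so the congruence is needed only up to a sign. This allows us to fold the line $x\mapsto M_kx$ whenever it reaches a multiple of $1/2$.

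\begin{lemma}\label{fold}
There exist $1$-periodic functions $\sigma_k$, $k\geq0$, with $\sigma_0=3/2$, such that for $k\geq1$ the function $\sigma_k$ is $\eps_kM_k$-Lipschitz, $|\sigma_k-\sigma_{k-1}|\leq\eps_k$, and
\begin{equation}\label{digit}
\sigma_k(x)/\eps_k\equiv\pm M_kx,\qquad x\in\R,
\end{equation}
with a sign depending on $k$ and $x$.
\end{lemma}

\begin{proof}
Given $\sigma_{k-1}$, let $g=\sigma_{k-1}/\eps_k$. It is $M_k$-Lipschitz by \eqref{c2}. For $j\in\Z$ let $x_j=j/(2M_k)$, and let $w(x_j)$ be the only point of $j/2+\Z$ in the interval $(g(x_j)-1/2,\,g(x_j)+1/2]$. The difference $w(x_{j+1})-w(x_j)$ belongs to $1/2+\Z$. Its absolute value is less than $3/2$, because $|g(x_{j+1})-g(x_j)|\leq1/2$. It therefore equals $\pm1/2$.

Extend $w$ linearly between the points $x_j$. Then $w$ is $1$-periodic, and on $[x_j,x_{j+1}]$
$$
w(x)=w(x_j)\pm(M_kx-j/2)\equiv\pm M_kx,
$$
since $w(x_j)\equiv j/2\equiv-j/2$. The function $w-g$ is $2M_k$-Lipschitz and has absolute value at most $1/2$ at each $x_j$. Every point is within $1/(4M_k)$ of some $x_j$, so $|w-g|\leq1$. We take $\sigma_k=\eps_kw$.
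\end{proof}

Define $\sigma=\lim_k\sigma_k$. By \eqref{c1},
\begin{equation}\label{tail}
|\sigma-\sigma_k|\leq2\eps_{k+1},\qquad k\geq0.
\end{equation}
So $\sigma$ is continuous and periodic, with $5/4\leq\sigma\leq7/4$. Suppose that \eqref{c5} holds, and let $0<r=|x-x'|\leq1/N_2$. Choose $k\geq1$ with $1/N_{k+2}<r\leq1/N_{k+1}$. Then
\begin{equation}\label{holder}
|\sigma(x)-\sigma(x')|\leq\eps_kN_{k+1}r+4\eps_{k+1}\leq\bigl(\eps_kN_{k+1}^\gamma+4\eps_{k+1}N_{k+2}^\gamma\bigr)r^\gamma\leq10r^\gamma.
\end{equation}
Hence $\sigma\in C^\gamma(\R)$ in that case.

\section{Construction of \texorpdfstring{$X^n$}{Xn}}

Our solutions will be weak limits. We first record two standard facts, which are used again in Section~5. If $Z$ is a L\'evy process with exponent $\psi$, $H$ is predictable with $|H|\leq2$, and $Y_t=\int_0^tH_s\,dZ_s$, then It\^o's formula shows that
\begin{equation}\label{mart}
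e^{i\xi Y_t}+\int_0^t\psi(\xi H_s)e^{i\xi Y_s}\,ds
\end{equation}
is a martingale for each $\xi\in\R$.

\begin{lemma}\label{max}
There is an absolute constant $C$ such that, for $Y$ as above and $r>0$,
$$
\PP\Bigl(\sup_{t\geq0}|Y_t|>r\Bigr)\leq C\psi^*(1/r)\,\E\int_0^\infty\mathbf1_{\{H_s\neq0\}}\,ds.
$$
\end{lemma}

\begin{proof}
Fix $g\in C_c^\infty(-1,1)$ with $0\leq g\leq1=g(0)$, and write $g(x)=\int\hat g(\zeta)e^{i\zeta x}\,d\zeta$. Integrating \eqref{mart} at $\xi=\zeta/r$ against $\hat g$, we see that $g(Y_t/r)+\int_0^tR_s\,ds$ is a martingale, where by \eqref{subadd}
$$
|R_s|\leq\int|\hat g(\zeta)|\,|\psi(\zeta H_s/r)|\,d\zeta\leq C\psi^*(1/r)\mathbf1_{\{H_s\neq0\}}.
$$
For $S=\inf\{t:|Y_t|>r\}$, optional stopping gives
$$
\PP(S\leq t)\leq1-\E g(Y_{S\wedge t}/r)\leq\E\int_0^\infty|R_s|\,ds.\qedhere
$$
\end{proof}

\begin{lemma}\label{limit}
Let $\sigma$ satisfy \eqref{ell}. Let $Z^{(n)}$ be L\'evy processes whose exponents $\psi_{(n)}$ converge to $\psi$ locally uniformly. Let $X^n_t=x_0+\int_0^tH^n_s\,dZ^{(n)}_s$, where $H^n$ is predictable, $|H^n|\leq2$, and
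\begin{equation}\label{consistent}
\E\int_0^T|H^n_s-\sigma(X^n_s)|\,ds\longrightarrow0\qquad\text{for every }T>0.
\end{equation}
Then the laws of $X^n$ are tight on $\mathbb D$, and each limit point is the law of a solution of \eqref{sde}.
\end{lemma}

\begin{proof}
The number $\sup_n\psi_{(n)}^*(1/r)$ is finite and tends to $0$ as $r\to\infty$. Apply Lemma~\ref{max} to $H^n\mathbf1_{(0,T]}$, and to $H^n\mathbf1_{(S,S']}$ for stopping times $S\leq S'\leq S+\delta$. This verifies the two hypotheses of Aldous's tightness criterion \cite[Theorem~VI.4.5]{JS}.

Let $X$ be a limit point. By \eqref{consistent} we may replace $\psi_{(n)}(\xi H_s^n)$ by $\psi(\xi\sigma(X^n_s))$ in \eqref{mart}, with an error that tends to $0$ in $L^1$. Since $\sigma$ is continuous, we can pass to the limit. Thus
$$
e^{i\xi X_t}+\int_0^t\psi(\xi\sigma(X_s))e^{i\xi X_s}\,ds
$$
is a martingale in the filtration of $X$, for every $\xi$. By \cite[Theorem~II.2.42]{JS}, $X$ is a semimartingale whose characteristics have, at time $s$, the L\'evy triplet of $\xi\mapsto\psi(\xi\sigma(X_{s-}))$ as their density. Put $Z_t=\int_0^t\sigma(X_{s-})^{-1}\,dX_s$. Its characteristics have as their density the constant triplet of $\psi$. Hence $Z$ is a L\'evy process with exponent $\psi$ in that filtration \cite[Corollary~II.4.19]{JS}, and \eqref{sde} holds.
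\end{proof}

We return to the objects of Section~2, and fix $x_0\in\R$ and $\theta\in[0,1)$. Let $Z^{(n)}$ be the compound Poisson process with exponent
$$
\psi_{(n)}(\xi)=n\bigl(1-e^{-\psi_0(\xi)/n}\bigr)+\sum_{l\leq n}\int_\R(1-\cos\xi y)\,\nu_l(dy).
$$
The first term corresponds to jumps at rate $n$ with the law of $Z^0_{1/n}$. Its modulus is at most $|\psi_0(\xi)|$, because $\operatorname{Re}\psi_0\geq0$. Clearly $\psi_{(n)}\to\psi_0+\psi_J$ locally uniformly.

The value $\theta$ enters only at the last scale. Let $\tilde\sigma_n$ be the Borel function determined by
\begin{equation}\label{seed}
\sigma(x)\leq\tilde\sigma_n(x)<\sigma(x)+\eps_n,\qquad\tilde\sigma_n(x)/\eps_n\equiv N_nx-\theta.
\end{equation}
It takes values in $[1,2]$. Define $X^n$, one jump after another, by
$$
X^n_t=x_0+\int_0^t\tilde\sigma_n(X^n_{s-})\,dZ^{(n)}_s.
$$
This is a Markov process with the bounded generator $L_n=L_{n,0}+\sum_{l=1}^nL_{n,l}$, where
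\begin{align*}
L_{n,0}f(x)&=n\,\E\bigl[f(x+\tilde\sigma_n(x)Z^0_{1/n})-f(x)\bigr],\\
L_{n,l}f(x)&=\int_\R\bigl(f(x+\tilde\sigma_n(x)y)-f(x)\bigr)\,\nu_l(dy).
\end{align*}

We measure the distance of a phase from $\theta$ by $G(t)=\nint t^{1/2}$. This function is even, periodic, and subadditive, and
\begin{equation}\label{G}
G(2t)\leq\sqrt2\,G(t),\qquad|G(t)-G(t')|\leq|t-t'|^{1/2}.
\end{equation}
With $n$ fixed, write $\phi_k(x)=N_kx-\theta$ for $1\leq k\leq n$, and $\phi_{n+1}=0$.

\begin{lemma}\label{drift}
For $1\leq k\leq n$ there is a smooth function $f_k:\R\to[0,1]$ such that
\begin{equation}\label{lyap}
L_nf_k\leq\lambda_k\Bigl(-\frac14G(\phi_k)+G(\phi_{k+1})+C\rho_k^{1/7}\Bigr)\quad\text{on }\R,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $h=\rho_k^{2/7}$, and let $F$ be the convolution of $G$ with $h^{-1}\eta(\cdot/h)$, where $\eta\in C_c^\infty(-1,1)$ is a fixed probability density. Then $0\leq F\leq1$ and $|F-G|\leq h^{1/2}$. The Fourier coefficients of $F$ satisfy $|\hat F(p)|\leq C(1+h|p|)^{-4}$, so
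$$
\|F''\|_\infty\leq4\pi^2\sum_{p\in\Z}p^2|\hat F(p)|\leq Ch^{-3}.
$$
Set $f_k=F(\phi_k)$.

We first bound the terms other than $L_{n,k}$. Expanding $F$ in its Fourier series and using \eqref{subadd},
$$
|L_{n,0}f_k|\leq\sum_{p\neq0}|\hat F(p)|\,\psi_0^*(4\pi|p|N_k)\leq Ch^{-3}\psi_0^*(N_k).
$$
For $1\leq l<k$ we have $|L_{n,l}f_k|\leq\lambda_l$. For $l>k$, the symmetry of $\nu_l$, Taylor's formula, and \eqref{supp} give $|L_{n,l}f_k|\leq Ch^{-3}N_k^2\lambda_la_l^2$. By \eqref{c3} and \eqref{c4},
\begin{equation}\label{other}
|L_nf_k-L_{n,k}f_k|\leq Ch^{-3}\rho_k\lambda_k=C\rho_k^{1/7}\lambda_k.
\end{equation}

Now fix $x$ and a point $y>0$ in the support of $\nu_k$, and put $z=N_k\tilde\sigma_n(x)y$. By \eqref{supp}, $|N_ky-1/\eps_k|\leq\rho_k$, and so $|z-\tilde\sigma_n(x)/\eps_k|\leq2\rho_k$. If $k<n$, then \eqref{tail} and \eqref{seed} give
$$
|\tilde\sigma_n-\sigma_k|\leq3\eps_{k+1}\leq3\rho_k\eps_k,
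$$
while $\sigma_k(x)/\eps_k\equiv\pm(\phi_{k+1}-\phi_k)$ by \eqref{digit}. If $k=n$, then $\tilde\sigma_n(x)/\eps_n\equiv-(\phi_{n+1}-\phi_n)$ by \eqref{seed}. In both cases, modulo $1$, one of the two numbers $\phi_k\pm z$ is within $5\rho_k$ of $\phi_{k+1}$, and the other is within $5\rho_k$ of $2\phi_k-\phi_{k+1}$. By \eqref{G} and subadditivity,
\begin{align*}
&\frac{F(\phi_k+z)+F(\phi_k-z)}2-F(\phi_k)\\
&\qquad\leq\frac{G(\phi_{k+1})+G(2\phi_k-\phi_{k+1})}2-G(\phi_k)+(5\rho_k)^{1/2}+2h^{1/2}\\
&\qquad\leq-\Bigl(1-\frac1{\sqrt2}\Bigr)G(\phi_k)+G(\phi_{k+1})+C\rho_k^{1/7}.
\end{align*}
Since $\nu_k$ is symmetric, $L_{n,k}f_k(x)$ is $\lambda_k$ times an average of the left side over $y$. As $1-1/\sqrt2>1/4$, this and \eqref{other} prove \eqref{lyap}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For $1\leq k\leq n+1$ let
$$
I_k^n=\E\int_0^\infty e^{-t}G(\phi_k(X^n_t))\,dt,
$$
so that $I^n_{n+1}=0$. For $k\leq n$, Dynkin's formula and $0\leq f_k\leq1$ give
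$$
\E\int_0^\infty e^{-t}L_nf_k(X^n_t)\,dt=\E\int_0^\infty e^{-t}f_k(X^n_t)\,dt-f_k(x_0)\geq-1.
$$
We insert \eqref{lyap}, divide by $\lambda_k$, and use $1/\lambda_k\leq\rho_k$. The result is
$$
I_k^n\leq4I_{k+1}^n+C\rho_k^{1/7}.
$$
Iterating from $k$ up to $n$ and using \eqref{c1}, we obtain
\begin{equation}\label{Ik}
I_k^n\leq C\sum_{l=k}^n4^{l-k}\rho_l^{1/7}\leq C4^{-k},
\end{equation}
with $C$ independent of $k$ and $n$.

By \eqref{seed}, Lemma~\ref{limit} applies with $H^n_s=\tilde\sigma_n(X^n_{s-})$. So a subsequence of $X^n$ converges in law to a solution $X$ of \eqref{sde} with $Z=Z^0+J$. For each $k$, the functional
$$
\omega\longmapsto\int_0^\infty e^{-t}G(N_k\omega_t-\theta)\,dt
$$
is bounded and continuous on $\mathbb D$. Hence \eqref{Ik} passes to the limit, and summation over $k$ gives
$$
\E\int_0^\infty e^{-t}\sum_{k\geq1}\nint{N_kX_t-\theta}^{1/2}\,dt<\infty.
$$
This proves \eqref{lock}.

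The Borel sets $A_\theta=\{x:\nint{N_kx-\theta}\to0\}$, $0\leq\theta<1$, are pairwise disjoint. Thus the events $\{X_t\in A_\theta\text{ for a.e. }t\leq T\}$ are pairwise disjoint, and the laws are mutually singular on $[0,T]$. The integral $\int_{A_\theta\cap[0,1]}e^{2\pi i(N_kx-\theta)}\,dx$ tends to $|A_\theta\cap[0,1]|$ by dominated convergence, and to $0$ by the Riemann--Lebesgue lemma. So the periodic set $A_\theta$ has Lebesgue measure zero. By Fubini's theorem, $\PP(X_t\in A_\theta)=1$ for a.e.\ $t$, and for such $t$ the law of $X_t$ is singular. The last assertion of the theorem follows from Lemma~\ref{scales}, \eqref{psiJ}, and \eqref{holder}. This completes the proof of Theorem~\ref{thm1}.

\begin{proof}[Proof of Corollary \ref{cor}]
If $Z^0$ has no Gaussian part, Theorem~\ref{thm1} applies. The other direction is the classical perturbation argument of \cite{Kom,Str}, which on the line takes the following short form.

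Let $q>0$ be the Gaussian coefficient of $Z$, and let $C_0^2$ be the space of $f$ with $f,f',f''\in C_0(\R)$. The generator of \eqref{sde} is $A+B:C_0^2\to C_0$, where $Af=\frac q2\sigma^2f''$ and $B$ contains the drift and the jumps. Splitting the L\'evy measure at a small radius shows that, for every $\delta>0$,
$$
\|Bf\|_\infty\leq\delta\|f''\|_\infty+C_\delta\|f\|_\infty.
$$
For $\mu>0$ and $g\in C_0$, put $V_0=2\mu/q$ and $V=V_0/\sigma^2$. The equation $(\mu-A)f=g$ reads
$$
f=\Bigl(V_0-\frac{d^2}{dx^2}\Bigr)^{-1}\bigl((V_0-V)f+Vg/\mu\bigr).
$$
The right side is a contraction of $C_0$, with ratio $3/4$, so there is a unique solution $f\in C_0^2$. The maximum principle gives $\|f\|_\infty\leq\|g\|_\infty/\mu$, and therefore $\|f''\|_\infty\leq4\|g\|_\infty/q$. It follows that $\|B(\mu-A)^{-1}\|<1$ for all large $\mu$, and then $\mu-A-B$ maps $C_0^2$ onto $C_0$.

Every solution of the martingale problem for $A+B$, with any initial law, satisfies
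$$
\E\int_0^\infty e^{-\mu t}(\mu-A-B)f(X_t)\,dt=\E f(X_0).
$$
So its one-dimensional distributions are determined by the initial law. Uniqueness in law follows from \cite[Theorem~4.4.2 and Corollary~4.4.3]{EK}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section $a_j$, $\lambda_j$, $\eps_j$, $J$, and $\sigma$ denote new objects.

\medskip
\noindent\textbf{Step 1: The scales.}
Choose a transcendental number $\tau>1$ and an integer $m\geq2$ with $\tau^{-1}-\tau^{-m}>\gamma$. The numbers
$$
\kappa_p=1-\tau^{-p}-\tau^{-1}+\tau^{-m},\qquad0\leq p<m,
$$
are values of nonzero integer polynomials at $1/\tau$, so none of them vanishes. Fix $\beta$ and $\alpha$ with
$$
0<\beta<\min\Bigl\{1-\frac1\tau,\ \frac12\min_p|\kappa_p|\Bigr\},\qquad0<\alpha<\beta\tau^{-m}.
$$
For a large number $K$, put
$$
a_j=2^{-\lfloor K\tau^j\rfloor},\quad\lambda_j=a_j^{-\beta}\quad(j\geq0),\qquad\qquad\eps_j=\frac{a_{j-1}}{a_{j-m}}\quad(j\geq m).
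$$

\begin{lemma}\label{dyadic}
If $K$ is large enough, then
\begin{gather}
\eps_j\leq a_j^\gamma,\qquad\eps_{j+1}\leq\eps_j/4\qquad(j\geq m),\label{d1}\\
\sum_{l>j}2\lambda_la_l\leq\frac{a_j}{100}\qquad(j\geq0),\label{d2}\\
\sum_{i\geq1}\frac1{\lambda_i}\Bigl(a_{i+m}^{-\alpha}+\sum_{l<i}\lambda_l\Bigr)<\infty.\label{d3}
\end{gather}
Moreover, whenever $j\geq m$ and $j-m<l\leq j$,
\begin{equation}\label{d4}
a_l\eps_j\in4a_j\Z\qquad\text{or}\qquad2\lambda_la_l\eps_j\leq\frac{a_j}{100m}.
\end{equation}
\end{lemma}

\begin{proof}
Up to factors bounded above and below independently of $K$ and $j$, the numbers $\eps_j$, $\lambda_{j+1}a_{j+1}$, and $a_{j+m}^{-\alpha}/\lambda_j$ equal $a_j$ raised to the powers
$$
\tau^{-1}-\tau^{-m}>\gamma,\qquad\tau(1-\beta)>1,\qquad\beta-\alpha\tau^m>0.
$$
Since $a_j$ decays doubly exponentially, \eqref{d1}--\eqref{d3} follow. For $l=j-p$ we have $a_l\eps_j/a_j=2^b$, where $b$ is an integer with $|b-\kappa_pK\tau^j|\leq2$. If $\kappa_p>0$, then $b\geq2$ for large $K$, which is the first alternative in \eqref{d4}. If $\kappa_p<0$, then $\lambda_l2^b\leq2^{2-\beta K\tau^j}$, which gives the second.
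\end{proof}

\medskip
\noindent\textbf{Step 2: The noise and the coefficient.}
Let $J=\sum_{l\geq1}J^l$, where the $J^l$ are independent, and $J^l$ makes jumps $\pm a_l$ with equal probabilities at total rate $\lambda_l$. We call these the jumps of level $l$. By \eqref{d2}, $J$ has finite variation.

Fix a $1$-periodic Lipschitz function $\chi:\R\to[0,1/2]$ such that
$$
\chi(t)=v\quad\text{if }|\nint t-v|\leq\tfrac1{10},\qquad v\in\{0,\tfrac14,\tfrac12\},
$$
and define
$$
\sigma(x)=1+\sup_{j\geq m}\eps_j\chi(x/a_j).
$$
By \eqref{d1}, the functions $\eps_j\chi(\cdot/a_j)$ have uniformly bounded $C^\gamma$ seminorms. So $\sigma$ is periodic, belongs to $C^\gamma(\R)$, and satisfies \eqref{ell}.

\medskip
\noindent\textbf{Step 3: Two local solutions.}
Let $Z=Z^0+J$, with $Z^0$ as in the theorem, and fix $v\in\{1/4,1/2\}$. Let $T_l$ be the time of the first jump of level $l$. Almost surely $T_l\to0$. For $s>0$ put
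$$
\ell(s)=\min\{l\geq1:T_l<s\},\qquad H_s=1+v\eps_{\ell(s)+m-1}.
$$
The process $H$ is adapted and left-continuous, with values in $[1,2]$. Define
$$
Y_t=\int_0^tH_s\,dZ_s=U_t+J_t+D_t,
$$
where
$$
U_t=\int_0^tH_s\,dZ^0_s,\qquad D_t=\sum_{s\leq t}(H_s-1)\Delta J_s.
$$
Consider, for $i\geq1$, the three events
\begin{enumerate}
\item[(a)] $T_i<\min\{1,T_1,\ldots,T_{i-1}\}$;
\item[(b)] there are at most $2\lambda_i$ jumps of level $i$ in $[0,1]$;
\item[(c)] $\sup_{t\leq T_i}|U_t|\leq a_{i+m}/100$.
\end{enumerate}
The first fails with probability at most $e^{-\lambda_i}+\lambda_i^{-1}\sum_{l<i}\lambda_l$. The second fails with probability at most $1/\lambda_i$, by Chebyshev's inequality. The third fails with probability at most $Ca_{i+m}^{-\alpha}/\lambda_i$, by \eqref{growth} and Lemma~\ref{max} applied to $H\mathbf1_{(0,T_i]}$. By \eqref{d3} and the Borel--Cantelli lemma, there is almost surely a least $i_0$ such that (a)--(c) hold for all $i\geq i_0$. By (a),
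\begin{equation}\label{Hs}
H_s=1+v\eps_{i+m}\qquad\text{for }T_{i+1}<s\leq T_i,\quad i\geq i_0.
\end{equation}

\begin{lemma}\label{cascade}
If $i\geq i_0$ and $T_{i+1}\leq t<T_i$, then $\sigma(Y_t)=1+v\eps_{i+m}$.
\end{lemma}

\begin{proof}
Put $j=i+m$. Only levels $l>i$ have jumped by time $t<1$, so (b) applies to all of them. We estimate $U_t$, $J_t$, $D_{T_{i+1}}$, and $R=D_t-D_{T_{i+1}}$ in turn. First, $|U_t|\leq a_j/100$ by (c).

For any $k$, the jumps of $J$ of levels $l\leq k$ are multiples of $a_k$. The others have total size at most $a_k/100$, by (b) and \eqref{d2}. Thus
\begin{equation}\label{e1}
\nint{J_t/a_k}\leq\frac1{100}\qquad\text{for all }k.
\end{equation}

Next let $i'>i$, and consider the increment of $D$ over $(T_{i'+1},T_{i'}]$. There is exactly one jump of level $i'$ in this interval, at its right endpoint. By \eqref{Hs} it contributes $\pm va_{i'}\eps_{i'+m}=\pm va_{i'+m-1}$. All other jumps in the interval have higher level, and by \eqref{d2} they contribute at most $\eps_{i'+m}a_{i'}/100=a_{i'+m-1}/100$ in absolute value. For $i'=i+1$ we have $i'+m-1=j$. The intervals with $i'>i+1$ contribute at most $\sum_{k>j}a_k\leq a_j/100$ together. Hence, for one choice of sign,
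\begin{equation}\label{e2}
|D_{T_{i+1}}\mp va_j|\leq\frac{a_j}{50}.
\end{equation}

Finally, $R$ is a sum of terms $\pm va_l\eps_j$ with $l>i=j-m$, and at most $2\lambda_l$ of them have level $l$. By \eqref{d2}, $|R|\leq\eps_ja_i/100$. For each of the $m$ levels $l\leq j$, \eqref{d4} shows that its terms either are multiples of $a_j$ or have total size at most $a_j/(100m)$. The levels $l>j$ have total size at most $a_j/100$. Therefore
\begin{equation}\label{e3}
|R|\leq\frac{a_{j-1}}{100},\qquad\nint{R/a_j}\leq\frac1{50}.
\end{equation}

Combining \eqref{e1}--\eqref{e3} with the bound on $U_t$ and with $a_j\leq a_{j-1}/100$, we find
$$
\bigl|\nint{Y_t/a_j}-v\bigr|\leq\frac6{100},\qquad\nint{Y_t/a_k}\leq\frac4{100}\quad\text{for }k<j.
$$
So $\chi(Y_t/a_j)=v$, and $\chi(Y_t/a_k)=0$ for $k<j$. For $k>j$, \eqref{d1} gives $\eps_k\chi\leq\eps_j/8<v\eps_j$. Thus the supremum defining $\sigma(Y_t)$ equals $v\eps_j$.
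\end{proof}

By \eqref{Hs} and Lemma~\ref{cascade}, the stopping time
$$
S=\inf\Bigl\{t>0:\int_0^t|H_s-\sigma(Y_s)|\,ds>0\Bigr\}
$$
satisfies $S\geq T_{i_0}>0$ almost surely.

\medskip
\noindent\textbf{Step 4: Continuation.}
We extend $Y$ beyond $S$ by the Euler scheme. Let $X^n_t=\int_0^tH^n_s\,dZ_s$, where $H^n=H$ on $(0,S]$ and
$$
H^n_s=\sigma(X^n_{S+k/n})\qquad\text{for }S+\frac kn<s\leq S+\frac{k+1}n,\quad k\geq0.
$$
By Lemma~\ref{max}, the probability that $X^n$ moves by more than $r$ during any one of these steps is at most $C\psi^*(1/r)/n$. Hence
$$
\E\int_0^T|H^n_s-\sigma(X^n_s)|\,ds\leq C(T+1)\Bigl(r^\gamma+\frac{\psi^*(1/r)}n\Bigr)\qquad\text{for all }r>0,
$$
and \eqref{consistent} holds. By Lemma~\ref{limit}, a subsequence converges in law to a solution $X^{(v)}$ of \eqref{sde} with $x_0=0$.

Choose $t>0$ small, and then an integer $i_1$ large, so that
$$
\PP(T_{i_1}\leq t<T_{i_0})\geq\frac34
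$$
for both values of $v$. On this event $X^n_t=Y_t$. So, by Lemma~\ref{cascade}, $\sigma(X^n_t)$ belongs to the finite set
$$
E_v=\{1+v\eps_j:\ m\leq j\leq i_1+m\}.
$$
A solution of \eqref{sde} has no fixed time of discontinuity, so $X^n_t$ converges in law to $X^{(v)}_t$ along the subsequence. As $\sigma^{-1}(E_v)$ is closed,
$$
\PP\bigl(\sigma(X^{(v)}_t)\in E_v\bigr)\geq\frac34,\qquad v\in\{\tfrac14,\tfrac12\}.
$$
By \eqref{d1}, no ratio $\eps_j/\eps_{j'}$ equals $2$, so $E_{1/4}$ and $E_{1/2}$ are disjoint. Consequently $X^{(1/4)}_t$ and $X^{(1/2)}_t$ have different laws, and Theorem~\ref{thm2} is proved.

\end{document}
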